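# Three strands suffice: presentations for crystals and quantum group modules in all types

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathfrak g\neq0$ be a complex semisimple Lie algebra with fundamental weights $\omega_i$, $i\in I$. Let $\mathcal C$ be the linear monoidal category of tensor products of the fundamental crystals $B_i=B(\omega_i)$. Let $\mathcal V_q$ be the category of tensor products of the fundamental $U_q(\mathfrak g)$-modules.

### Previous results

Alqady and Stroiński [AS] presented $\mathcal C$ for $\mathfrak{sl}_2$. The best general result I know is the main theorem of Alqady, He and Tubbenhauer [AHT]. For simple $\mathfrak g$, it presents $\mathcal C$ by crossings and "atoms", subject to seven families of rewriting relations. That presentation has three limitations.

* There are $\sum_i|B_i|$ atoms. This is $2^n-2$ for $\mathfrak{sl}_n$ and $7\,054\,732\,527$ for $E_8$.
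* The number of strands in a relation is unbounded as the rank grows.
* The right-hand sides of the relations are linear combinations whose coefficients must be computed case by case.

It is also shown in [AHT] that two-strand atoms and crossings generate $\mathcal C$, but no smaller set of relations is given.

Presenting $\mathcal V_q$ is Kuperberg's spider problem. It has been solved in rank at most two [Ku] and in types $A$ [CKM], $C$ [BERT] and $B$ [BER]. There are partial results in types $D$ and $F_4$ [BW, SW]. I know of no complete presentation in types $D_n$ ($n\ge4$), $E$ or $F$.

### New results

Say that a generator or relation is *on $r$ strands* if the tensor words of greatest height occurring in it have $r$ factors. (Height is defined in §2.1.) Words of lower height may be longer: in type $G_2$, for example, $B(3\omega_1)$ occurs in $B_2\otimes B_2$.

**Theorem A** (precise form in §2.3). *Over every commutative ring, $\mathcal C$ has the following presentation.*

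* *The generators are the projections onto, and inclusions of, the components of the products $B_i\otimes B_j$.*
* *The two-strand relations say that these maps form a direct sum decomposition.*
* *There is exactly one further relation for each connected component of each triple product $B_i\otimes B_j\otimes B_l$. It is on three strands and has the form "one explicit diagram = another".*

No coefficients have to be computed. In the classical types the numbers of generators and relations are polynomial in the rank instead of exponential. For $\mathfrak{sl}_n$ they are $O(n^3)$ and $O(n^6)$. Words of length two never suffice (§6).

**Theorem B** (precise form in §5). *Let $q$ be an indeterminate, a nonzero complex number that is not a root of unity, or $1$. For every $\mathfrak g$, the monoidal category $\mathcal V_q$ has a finite presentation with generators on two strands and relations on at most three strands.*

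The coefficients in Theorem B come from a finite linear algebra computation, not from closed formulas. So it does not replace the web calculi of types $A,B,C$, but it covers types $D$, $E$ and $F$. Other roots of unity are not treated.

Both theorems follow from one faithfulness criterion (§3). The main theorem of [AHT] is not used.

**Credits.** My merges are the two-strand atoms of [AHT]. My crystal crossing is not the invertible one used there. It is the *Cartan braiding* of Matassa and Yuncken [MY], and Lemma 1 is essentially theirs. Filtering diagrams by highest weight is standard; see [El, AHT]. Obtaining Jones–Wenzl projectors from the full twist is in the spirit of [Ro]. Relations indexed by triples of columns also occur in coherent presentations of plactic monoids [HM, Me].

## 2. The crystal presentation

### 2.1 Words and diagrams

Fix a commutative ring $\Bbbk$ and a total order on $I$. For a word $w=i_1\cdots i_m$ in $I$, put
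$$|w|=\omega_{i_1}+\dots+\omega_{i_m},\qquad h(w)=\langle |w|,2\rho^\vee\rangle\in\mathbb Z_{\ge0},\qquad B_w=B_{i_1}\otimes\dots\otimes B_{i_m}.$$
We call $h(w)$ the *height* of $w$. For dominant $\lambda$, let $\underline\lambda$ be the weakly increasing word with $|\underline\lambda|=\lambda$.

We use Kashiwara's convention: $\tilde f_n$ acts on the first factor of $b\otimes c$ if and only if $\varphi_n(b)>\varepsilon_n(c)$. A prefix of a highest weight element is then of highest weight.

Let $H(w)$ be the set of highest weight elements of $B_w$. The *top element* $\xi_w\in H(w)$ is the product of the highest elements of the factors. Its component is the *top component*. For $x\in H(w)$ write $\underline x=\underline{\operatorname{wt}x}$. If $x\ne\xi_w$, then $h(\underline x)<h(w)$.

The space $\mathcal C(v,w)$ is the span of the strict crystal morphisms, viewed as linear maps $\Bbbk B_v\to\Bbbk B_w$. It has a basis $E_{yx}$, where $x\in H(v)$ and $y\in H(w)$ have equal weight. The map $E_{yx}$ sends the component of $x$ isomorphically onto that of $y$ and kills all other components.

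Put $A_{ij}=H(ij)\setminus\{\xi_{ij}\}$. Our generators, for $i,j\in I$ (possibly equal) and $a\in A_{ij}$, are
$$\text{crossings } s^{ij}:ij\to ji,\qquad \text{merges } d^a:ij\to\underline a,\qquad \text{splits } u^a:\underline a\to ij .$$

To *pad* a morphism is to tensor it on both sides with identities. We write $s_k,d_k,u_k$ for padded generators whose two-letter side occupies positions $k,k+1$, and we usually omit the superscripts.

A *diagram* is a composable sequence of padded generators, composed from right to left. It *visits* its source, its target and all intermediate words. Its *height* is the greatest height of a visited word. Crossings preserve the height of a word, merges lower it, and splits raise it.

A *crossing diagram* uses only crossings, possibly none. The *flip* $\bar D$ of a diagram $D$ reverses the order and exchanges $d^a\leftrightarrow u^a$ and $s^{ij}\leftrightarrow s^{ji}$.

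For $w$ of length $m$, define the half twist and the full twist by
$$\Delta_w=(s_1s_2\cdots s_{m-1})\cdots(s_1s_2)(s_1),\qquad T_w=\Delta_{w^{\rm rev}}\Delta_w .$$
The full twist is central in the positive braid monoid. So whenever the crossings satisfy the braid relation, $T$ commutes with every crossing.

Let $\sigma_w:w\to\underline{|w|}$ be the crossing diagram that sorts $w$ by repeatedly swapping the leftmost descent.

### 2.2 The crystal maps

Define $\Phi$ on the generators by
$$\Phi(s^{ij})=E_{\xi_{ji},\xi_{ij}},\qquad \Phi(d^a)=E_{\xi_{\underline a},a},\qquad \Phi(u^a)=E_{a,\xi_{\underline a}} .$$
We write $Db$ for $\Phi(D)(b)$. Every diagram acts as a partial bijection, and its flip acts as the inverse partial bijection. For each $b\in B_w$ and each position $k$, exactly one of the maps $s_k$, $d^a_k$ (as $a$ varies) does not kill $b$.

**Lemma 1.** *The diagram $\Delta_w$ kills every component of $B_w$ except the top one. If $w$ has three letters, so does $s_2s_1s_2$. Hence $\Phi(s_1s_2s_1)=\Phi(s_2s_1s_2)$, and $\Phi(T_w)$ is the projection onto the top component.*

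*Proof.* We first recall an observation from [AHT]:
$$s(\xi_i\otimes b)\in\{0,\ b\otimes\xi_i\}.\tag{1}$$
Suppose $\xi_i\otimes b$ is obtained from $\xi_i\otimes\xi_j$ by lowering operators. They must all act on the second factor. Since $\varepsilon_n(\xi_i)=0$ for all $n$, the same operators applied to $\xi_j\otimes\xi_i$ all act on the first factor. This gives (1).

Let $x=b_1\otimes\dots\otimes b_m\in H(w)$ be non-top, and let $b_r$ be its first factor that is not highest. The first $r-2$ brackets of $\Delta_w$ to be applied only permute the first $r-1$ factors. By (1), the next bracket gives either $0$ or an element with first factor $b_r$. Such an element is not of highest weight, so the result is $0$.

Now let $w$ have three letters, and let $x\in H(w)$ satisfy $s_2s_1s_2x\ne0$. Write $s_2x=\xi\otimes b\otimes c$. Here $\xi$ is highest and $b\otimes c$ lies in a top component. By (1), $s_2s_1s_2x=b\otimes c\otimes\xi$. So $b\otimes c$ is of highest weight, and hence is a top element. Thus $x$ has weight $|w|$, that is, $x=\xi_w$.

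The last assertions follow because crossings send top elements to top elements. ∎

### 2.3 The relations

Let $x\in H(w)$, and let $\beta$ be a crossing diagram with $\beta x=0$. Apply the crossings of $\beta$ to $x$ one at a time. When the next crossing would give $0$, apply instead the unique merge at that position which does not, and stop. Call the resulting diagram the *exit of $x$ along $\beta$*.

For non-top $x$, let $L_x$ be the exit along $\Delta_w$. If $w$ has three letters, let $R_x$ be the exit along $s_2s_1s_2$. Thus, on three letters,
$$L_x\in\{d_1,\ d_2s_1,\ d_1s_2s_1\},\qquad R_x\in\{d_2,\ d_1s_2,\ d_2s_1s_2\}.$$

Define a diagram $D_x:w\to\underline x$ for every $x\in H(w)$, by recursion on $h(w)$:
$$D_{\xi_w}=T_{\underline{|w|}}\,\sigma_w,\qquad D_x=D_{L_xx}\,L_x\quad(x\neq\xi_w).$$
The diagram $D_x$ has height $h(w)$. It acts as a partial bijection that sends $x$ to $\xi_{\underline x}$ and has image in the top component. Therefore
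$$\Phi(D_x)=E_{\xi_{\underline x},x},\qquad \Phi(\bar D_yD_x)=E_{yx}.\tag{2}$$

**Theorem A.** *Let $\mathcal F$ be the strict $\Bbbk$-linear monoidal category generated by the objects $i\in I$ and the morphisms $s^{ij},d^a,u^a$, subject to the following relations.*

*For $i,j\in I$ and $a,b\in A_{ij}$:*

* **(C1)** $s^{ji}s^{ij}+\sum_{a\in A_{ij}}u^ad^a=1_{ij}$.
* **(C2)** $d^as^{ji}=0$, $\ s^{ij}u^a=0$, $\ d^au^b=\delta_{ab}T_{\underline a}$, $\ s^{ii}s^{ii}=s^{ii}$.

*For each three-letter word $w$:*

* **(C3)** $s_1s_2s_1=s_2s_1s_2$.
* **(C4)** $D_{L_xx}\,L_x=D_{R_xx}\,R_x$ *for each non-top $x\in H(w)$.*

*Then $\Phi:\mathcal F\to\mathcal C$ is an isomorphism of monoidal categories.*

**Example.** For $\mathfrak{sl}_2$, (C1) and (C2) say that $s=1-ud$ and $du=1$. The relations (C4) are $d_1=d_1s_2$ and $d_2s_1=d_2$. They say that the two zigzags $d_1u_2$ and $d_2u_1$ vanish. This recovers [AS].

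## 3. A faithfulness criterion

In this section $\mathcal F$ is any strict $\Bbbk$-linear monoidal category with the objects and generators of §2.1, and $\Phi$ is a linear monoidal functor to $\mathcal C$ or $\mathcal V_q$ that is the identity on words. In either target, each word $w$ has a top vector $\xi_w$ and a top summand. We assume that, under $\Phi$, crossings send top vectors to top vectors and merges kill top summands.

Let $\mathcal F_{\le N}$ and $\mathcal F_{<N}$ be the linear subcategories spanned by the diagrams of height $\le N$ and $<N$. Let $\mathcal I_N$ be the ideal of $\mathcal F_{\le N}$ spanned by the diagrams of height $\le N$ that visit a word of height $<N$. For morphisms between words of height $N$, write $f\equiv g$ if $f-g\in\mathcal I_N$.

A *peak* is a diagram $d_k\beta u_l$, where $\beta$ is a crossing diagram. It is *small* if $\beta$ has at most two crossings and acts on words with two or three letters.

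Put $e^{ij}=\sum_{a\in A_{ij}}u^ad^a$, with padded versions $e_k$. Consider the following conditions.

* **(A1)** $d^ae=d^a$, $\ eu^a=u^a$, $\ se=es$, $\ ss(1-e)=1-e$, and $s^{ii}(1-e)=1-e$.
* **(A2)** If $|k-l|=1$, then $s_ks_ls_k=s_ls_ks_l$ and $e_ks_ls_k=s_ls_ke_l$.
* **(A3)** There are endomorphisms $J_w\equiv1_w$ which, as a family, commute with all $s_k$ and $e_k$, and $\Phi(J_w)$ is the projection onto the top summand.
* **(A4)** For every $N$: if $\Phi$ is faithful on $\mathcal F_{<N}$, then every small peak of height $N$ lies in $\mathcal F_{<N}$.

Note that (A1) makes $e$ idempotent.

**Lemma 2.** *Assume (A1) and the braid relation. Then $\beta\equiv\beta'$ for any two crossing diagrams $\beta,\beta':v\to w$.*

*Proof.* We have $e_k\equiv0$. So $s_ks_k\equiv1$, and $s_k\equiv1$ when the two letters at positions $k,k+1$ agree. By the Coxeter presentation of the symmetric group, the class of a crossing diagram is invertible and depends only on its source and its permutation.

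Precomposing with $\bar\sigma_v$, we may assume that $v$ is weakly increasing. The two permutations then differ by an element of the stabilizer of $v$. This stabilizer is generated by adjacent transpositions of equal letters. ∎

**Theorem 3.** *If (A1)–(A4) hold, then $\Phi$ is faithful.*

*Proof.* We assume that $\Phi$ is faithful on $\mathcal L:=\mathcal F_{<N}$, which is vacuous for $N=0$, and prove that it is faithful on $\mathcal F_{\le N}$.

By (A4), every small peak of height $M\le N$ lies in $\mathcal F_{<M}$. Padding adds a constant to all heights. Hence

$$\text{every padded small peak of height $N$ lies in }\mathcal L.\tag{3}$$

Below, $s_k$ and $e_k$ act on words of height $N$. The source of $d_k$ and the target of $u_k$ also have height $N$. An expression such as $\mathcal Ld_k$ denotes the span of all composites of that form, with arbitrary superscripts.

**Step 1: local rules.** For $|k-l|\ge2$, the interchange law gives
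$$d_ku_l\in\mathcal L,\qquad d_ks_l\in\mathcal Ld_k,\qquad s_lu_k\in u_k\mathcal L.\tag{4}$$

By (A1), we have $d_ks_k=d_ks_ke_k$, $\ s_ku_k=e_ks_ku_k$, and $s_ks_k=1-e_k+e_ks_ks_ke_k$. Expanding $e_k$ and using (3) gives
$$d_ks_k\in\mathcal Ld_k,\qquad s_ku_k\in u_k\mathcal L,\qquad s_ks_k-1\in u_k\mathcal Ld_k.\tag{5}$$

Let $|k-l|=1$. By (A1) and (A2), $d_ks_ls_k=d_ks_ls_ke_l$ and $s_ks_lu_k=e_ls_ks_lu_k$. So (3) gives
$$d_ks_ls_k\in\mathcal Ld_l,\qquad s_ks_lu_k\in u_l\mathcal L.\tag{6}$$

Finally, insert $1\in s_ks_k+u_k\mathcal Ld_k$ to the right of $d_ks_l$, and to the left of $s_lu_k$. By (6), and by (3) for $d_ks_lu_k$, we get
$$d_ks_l\in\mathcal Ld_ls_k+\mathcal Ld_k,\qquad s_lu_k\in s_ku_l\mathcal L+u_k\mathcal L.\tag{7}$$

**Step 2: every peak of height $N$ lies in $\mathcal L$.** For $p<r$ put
$$u_{p,r}=s_{r-1}\cdots s_{p+1}u_p,\qquad \mathcal U=\sum_{p<r}u_{p,r}\mathcal L .$$
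Thus $u_{p,r}$ is a split whose right leg has been moved to position $r$, and $u_{p,p+1}=u_p$. Distant crossings commute, so (4) gives
$$s_ku_{p,r}\in u_{p,r}\mathcal L\qquad\text{if }k\le p-2\text{ or }k\ge r+1.\tag{8}$$

*Claim 1: $d_ku_{p,r}\in\mathcal L$ for all $k$.*

We use induction on $r-p$. If $r=p+1$, apply (3) or (4). Otherwise $u_{p,r}=s_{r-1}u_{p,r-1}$, and there are four cases.

* If $k\notin\{r-2,r\}$, then $d_ks_{r-1}\in\mathcal Ld_k$ by (4) or (5). Apply the induction hypothesis.
* If $k=r$, then (7) and (8) give
$$d_ru_{p,r}\in\mathcal Ld_{r-1}s_ru_{p,r-1}+\mathcal Ld_ru_{p,r-1}\subseteq\mathcal Ld_{r-1}u_{p,r-1}\mathcal L+\mathcal Ld_ru_{p,r-1}.$$
Apply the induction hypothesis.
* If $k=r-2=p$, then $d_ku_{p,r}=d_ps_{p+1}u_p$. Apply (3).
* If $k=r-2>p$, then $d_ku_{p,r}=d_{r-2}s_{r-1}s_{r-2}u_{p,r-2}$. This lies in $\mathcal Ld_{r-1}u_{p,r-2}$ by (6). Apply the induction hypothesis.

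*Claim 2: $s_ku_{p,r}\in\mathcal U$ for all $k$.*

By (8), only the range $p-1\le k\le r$ remains.

* If $k=r$, then $s_ku_{p,r}=u_{p,r+1}$.
* If $k=r-1=p$, apply (5).
* If $k=r-1>p$, then (5) and Claim 1 give
$$s_ku_{p,r}=s_ks_ku_{p,k}\in u_{p,k}+u_k\mathcal Ld_ku_{p,k}\subseteq\mathcal U .$$
* If $p<k<r-1$, the braid relation gives $s_ku_{p,r}=s_{r-1}\cdots s_{p+1}(s_{k+1}u_p)$. This lies in $u_{p,r}\mathcal L$ by (4).
* If $k=p<r-1$, then $s_ku_{p,r}=s_{r-1}\cdots s_{p+2}(s_ps_{p+1}u_p)$. This lies in $u_{p+1,r}\mathcal L$ by (6).
* If $k=p-1$, then $s_ku_{p,r}=s_{r-1}\cdots s_{p+1}(s_{p-1}u_p)$. This lies in $u_{p-1,r}\mathcal L+u_{p,r}\mathcal L$ by (7).

By Claim 2, $\beta u_l\in\mathcal U$ for every crossing diagram $\beta$. By Claim 1, $d_k\beta u_l\in\mathcal L$.

**Step 3: morphisms between lower words.** Consider a diagram of height $\le N$ whose source and target have height $<N$. Each maximal run of visited words of height $N$ is entered by a split, consists of crossings, and is left by a merge. It is therefore a peak. By Step 2 the diagram lies in $\mathcal L$. Hence

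$$\text{if }f\in\mathcal F_{\le N}(v,w),\ \ h(v),h(w)<N,\ \text{ and }\Phi(f)=0,\ \text{ then }f=0.\tag{9}$$

**Step 4: $J_w$ annihilates $\mathcal I_N$ when $h(w)=N$.** Merges kill the top summand, so $\Phi(d_kJ_wu_k)=0$. By (9), $d_kJ_wu_k=0$. Hence
$$e_kJ_w=J_we_k=e_kJ_we_k=0 .$$
By (A1), $d_kJ_w=0$ and $J_wu_k=0$.

A diagram of height $N$ that starts at $w$ and visits a lower word begins with crossings followed by a merge. If it ends at $w$, it finishes with a split followed by crossings. Since $J$ commutes with crossings, $\mathcal I_NJ_w=0=J_w\mathcal I_N$.

**Step 5: conclusion.** Let $f\in\mathcal F_{\le N}(v,w)$ with $\Phi(f)=0$.

We first show that $f\in\mathcal I_N$. This is automatic unless there is a crossing diagram $\beta:v\to w$ of height $N$. In that case, Lemma 2 gives $f=c\beta+f'$ with $c\in\Bbbk$ and $f'\in\mathcal I_N$. Each diagram in $f'$ begins with crossings followed by a merge, so it kills $\xi_v$. Thus $0=\Phi(f)\xi_v=c\,\xi_w$, and $c=0$.

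For $y\in\{v,w\}$, put $\epsilon_y=1-J_y$ if $h(y)=N$, and $\epsilon_y=1$ otherwise. Then $\epsilon_y\in\mathcal I_N$, and $f=\epsilon_wf\epsilon_v$ by Step 4. Cut each diagram in $\epsilon_v$ and $\epsilon_w$ at a word of height $<N$. This writes $f$ as a sum of terms
$$g_1\,(g_1'fg_2)\,g_2',$$
where $g_1'fg_2\in\mathcal F_{\le N}$ has source and target of height $<N$. Each such term vanishes by (9). ∎

## 4. Proof of Theorem A

The relations hold in $\mathcal C$. For (C1)–(C3) this follows from the definitions and Lemma 1. Both sides of (C4) act as $E_{\xi_{\underline x},x}$, by the argument given for (2). So $\Phi$ is well defined, and it is full by (2). It remains to verify (A1)–(A4).

By (C1), $e=1-ss$. Then (A1) follows from (C2), and (A2) follows from (C3).

For (A3), take $J_w=T_w$. It commutes with each $s_k$, and hence with $e_k=1-s_ks_k$. The other two requirements are Lemmas 2 and 1.

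For (A4), suppose that $\Phi$ is faithful on $\mathcal L=\mathcal F_{<N}$. A peak of height $N$ on two letters equals $0$ or some $T_{\underline a}$ by (C2), so it lies in $\mathcal L$.

Now let $w$ be a three-letter word of height $N$, and let $x\in H(w)$ be non-top. Write $X^1_x=L_x$ and $X^2_x=R_x$, so that $X^k_x$ is the exit that first tries position $k$. By the definition of $D_x$ and by (C4),
$$D_x=D_{X^k_xx}\,X^k_x\qquad(k=1,2).\tag{10}$$
We prove three statements. Let $\{k,l\}=\{1,2\}$.

**(i) $D_xs_k=0$ if $s_kx=0$, and $D_xs_k=D_{s_kx}$ otherwise.**

If $s_kx=0$, then $X^k_x=d_k$. Use (10) and $d_ks_k=0$.

Otherwise, put $x'=s_kx$. It is non-top, and $s_kx'=x$. The exit $X^k_{x'}$ first applies $s_k$, reaching $x$. It then tries $s_l$ and $s_k$ in turn, and one of these two fails by Lemma 1. These are exactly the steps defining $X^l_x$. Hence $X^k_{x'}=X^l_xs_k$, and (10) gives $D_{x'}=D_xs_k$.

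**(ii) $D_xu_k\in\mathcal L$.**

If $s_kx\ne0$, then $X^k_x$ begins with $s_k$, so $D_xu_k=0$ by (10) and (C2). Otherwise $D_xu_k=D_{d_kx}\,d_ku_k$, which lies in $\mathcal L$ by (C2).

**(iii) Every merge $d_k=d^a_k$ with source $w$ satisfies $d_k=\sum_x\bar D_{d_kx}D_x$,** where the sum is over the $x\in H(w)$ with $d_kx\neq0$.

The morphisms $d^a_ku^a_k$ and $\sum_x\bar D_{d_kx}D_{d_kx}$ both lie in $\mathcal L$. By (2), both act as the projection onto the image of $d_k$. So they are equal in $\mathcal F$, by faithfulness on $\mathcal L$.

By (C1) and (C2), $d^a=d^au^ad^a$. For each $x$ in the sum we have $X^k_x=d_k$, so $D_{d_kx}d_k=D_x$ by (10). Combining these identities proves (iii).

Now take any peak $d_k\beta u_p$ of height $N$ on three letters. By (iii), it equals $\sum_x\bar D_{d_kx}D_x\beta u_p$. By (i), each $D_x\beta$ is either $0$ or $D_{x'}$ for a non-top $x'$. By (ii), the peak lies in $\mathcal L$.

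This proves (A4). Theorem 3 now shows that $\Phi$ is faithful. ∎

## 5. Quantum groups and Lie algebras

Let $\Bbbk=\mathbb C(q)$, or let $\Bbbk=\mathbb C$ with $q\in\mathbb C^\times$ either not a root of unity or equal to $1$. For $q=1$ we work with $\mathfrak g$-modules, and otherwise with type 1 modules over $U_q(\mathfrak g)$. Write $V_w$ for the tensor product of the fundamental modules along $w$.

Normalize the invariant form so that short roots have square length $2$, and put $\kappa(\mu)=(\mu,\mu+2\rho)$. For dominant $\mu<\lambda$, the number $\kappa(\mu)-\kappa(\lambda)=(\mu-\lambda,\mu+\lambda+2\rho)$ is a negative integer. Also,
$$\kappa(|w|)=\sum_k\kappa(\omega_{i_k})+2\sum_{p<r}(\omega_{i_p},\omega_{i_r}).\tag{11}$$

We use the following standard facts [Ja, BK].

1. Finite-dimensional modules are semisimple, and simple modules have only scalar endomorphisms. The multiplicity of $V(\mu)$ in $V_w$ is the number of $x\in H(w)$ of weight $\mu$.
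2. For $q\ne1$, the $R$-matrix braiding, in a suitable convention, sends $\xi_{ij}$ to $q^{(\omega_i,\omega_j)}\xi_{ji}$. Its full twist acts on each summand $V(\mu)\subseteq V_w$ by $q^{\kappa(\mu)-\sum_k\kappa(\omega_{i_k})}$.
3. For $q=1$, the Casimir element acts on $V(\mu)$ by $\kappa(\mu)$. It acts on $V_w$ as $\sum_k\kappa(\omega_{i_k})+2\sum_{p<r}\Omega_{pr}$, where $\Omega\in\mathfrak g\otimes\mathfrak g$ is the invariant tensor.

### 5.1 Generators and projectors

Let $\Phi(s^{ij})$ be the flip if $q=1$. Otherwise let it be $q^{-(\omega_i,\omega_j)}$ times the braiding; this normalization removes all fractional powers of $q$.

Choose decompositions
$$V_{ij}=V(\omega_i+\omega_j)\oplus\bigoplus_{a\in A_{ij}}M_a,$$
together with an isomorphism of each $M_a$ onto the top summand of $V_{\underline a}$. Let $\Phi(d^a)$ and $\Phi(u^a)$ be this isomorphism and its inverse, extended by zero.

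For $q\ne1$, put
$$Z_w=T_w,\qquad z_{\lambda\mu}=q^{\kappa(\mu)-\kappa(\lambda)}.$$
For $q=1$, put
$$t^{ij}=\sum_{a\in A_{ij}}\big(\kappa(\operatorname{wt}a)-\kappa(\omega_i+\omega_j)\big)u^ad^a,\qquad t_{pr}=s_{r-1}\cdots s_{p+1}\,t_p\,s_{p+1}\cdots s_{r-1},$$
where $t_p$ is $t$ padded at positions $p,p+1$, and
$$Z_w=1+\sum_{p<r}t_{pr},\qquad z_{\lambda\mu}=1+\kappa(\mu)-\kappa(\lambda).$$
By fact 3, $\Phi(t^{ij})=2\Omega-2(\omega_i,\omega_j)$.

Let $\lambda=|w|$. In both cases, (11) and facts 2 and 3 show that $\Phi(Z_w)$ acts on each $V(\mu)\subseteq V_w$ by $z_{\lambda\mu}$. We have $z_{\lambda\lambda}=1$, and $z_{\lambda\mu}\neq1$ for dominant $\mu<\lambda$. Therefore
$$J_w=\prod_{\mu<\lambda,\ \mu\text{ dominant}}\frac{Z_w-z_{\lambda\mu}}{1-z_{\lambda\mu}}$$
acts as the projection onto the top summand. It is a linear combination of diagrams of height $h(w)$.

For $a\in A_{ij}$ and $b\in A_{ji}$ of equal weight, define $m_{ba}\in\Bbbk$ by $\Phi(d^bs^{ij}u^a)=m_{ba}\Phi(J_{\underline a})$.

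### 5.2 Relations

Let $\mathcal F'$ be the monoidal category on our generators with the following relations.

* **(Q1)** $d^au^b=\delta_{ab}J_{\underline a}$, $\ J_{\underline a}d^a=d^a$, and $u^aJ_{\underline a}=u^a$, for $a,b\in A_{ij}$.
* **(Q2)** $s^{ij}u^a=\sum_bm_{ba}u^b$ and $d^bs^{ij}=\sum_am_{ba}d^a$, where the sums are over labels of equal weight. Also $ss(1-e)=1-e$ and $s^{ii}(1-e)=1-e$.
* **(Q3)** $s_1s_2s_1=s_2s_1s_2$ on three-letter words.
* **(Q4)** Only if $q=1$: $\ t_1s_2s_1=s_2s_1t_2$ and $[t_{12},t_{13}+t_{23}]=0$ on three-letter words.

These hold in $\mathcal V_q$. For (Q1) and (Q2) use Schur's lemma, and (Q3) is the Yang–Baxter equation. The first relation in (Q4) is naturality of the flip. The second is the infinitesimal braid relation of Kohno and Drinfeld, which follows from the invariance of $\Omega$.

**Lemma 4.** *The category $\mathcal F'$ satisfies (A1)–(A3).*

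*Proof.* Condition (A1) is immediate from (Q1) and (Q2). Lemma 2 and $t_p\equiv0$ give $Z_w\equiv1$, so $J_w\equiv1$.

By (Q1), the $u^ad^a$ are orthogonal idempotents. By (Q2), $ssu^a$ is a linear combination of splits. Applying $\Phi$ determines its coefficients. Writing $z_a=z_{\omega_i+\omega_j,\operatorname{wt}a}$, we find that $ssu^a=z_au^a$ if $q\ne1$, and $ssu^a=u^a$ if $q=1$. So $ss=1$ when $q=1$, and in both cases
$$Z_{ij}=(1-e)+\sum_az_au^ad^a .$$
Since all $z_a\ne1$, there is a single polynomial $P$ with $P(1)=0$ and $P(z_a)=1$ for all $i,j,a$. Then
$$e^{ij}=P(Z_{ij}).\tag{12}$$

Suppose $q\neq1$. Then $e_k=P(s_ks_k)$, so (A2) follows from the braid relation. The full twist commutes with every $s_k$, and hence with every $e_k$. So does $J$, which gives (A3).

Suppose $q=1$. The crossings satisfy the Coxeter relations, so permutations act. The first relation of (Q4) and (12) give $e_1s_2s_1=s_2s_1e_2$. Multiplying on both sides by $s_1s_2$ gives $s_1s_2e_1=e_2s_1s_2$. This proves (A2).

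The element $t_1$ commutes with $s_1$ by (Q2), and with $s_3,s_4,\dots$ by interchange. So for a permutation $\pi$, the conjugate $\pi t_1\pi^{-1}$ depends only on the set $\pi\{1,2\}$. By the first relation of (Q4), it equals $t_{pr}$ when this set is $\{p,r\}$. Hence $Z$ commutes with all crossings.

By the second relation of (Q4) and its conjugates, $t_{12}$ commutes with $t_{1r}+t_{2r}$ for $r\ge3$. By interchange, it commutes with $t_{pr}$ for $p\geq3$. So $Z$ commutes with $t_1$, and by conjugation with every $t_k$. By (12), it commutes with every $e_k$. This gives (A3). ∎

**Lemma 5.** *For each $f\in\mathcal V_q(v,w)$ one can construct a linear combination $[f]$ of diagrams of height at most $\max(h(v),h(w))$ with $\Phi([f])=f$.*

*Proof.* By Lemma 2 and (A3), $1_w\equiv\bar\sigma_wJ_{\underline{|w|}}\sigma_w$ in $\mathcal F'$. The difference is a combination of diagrams of height $h(w)$ that visit a lower word, and the proofs above produce this combination. Expand the identity of each lower word in the same way. By induction on height, we obtain
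$$1_w=\sum_\gamma g_\gamma J_{\underline{\lambda_\gamma}}\,g'_\gamma,$$
where $g_\gamma$ and $g'_\gamma$ are scalar multiples of diagrams of height at most $h(w)$.

Take the corresponding expansion of $1_v$, indexed by $\alpha$. When $\lambda_\alpha=\lambda_\gamma$, let $c_{\gamma\alpha}$ be the scalar by which $\Phi(g'_\gamma)f\Phi(g_\alpha)$ acts on the top vector. Put
$$[f]=\sum_{\lambda_\alpha=\lambda_\gamma}c_{\gamma\alpha}\;g_\gamma J_{\underline{\lambda_\gamma}}\,g'_\alpha .$$
Schur's lemma gives $\Phi([f])=f$. ∎

**Theorem B.** *The monoidal category $\mathcal V_q$ is presented by the generators $s^{ij},d^a,u^a$, the relations (Q1)–(Q4), and the finitely many relations*

* **(Q5)** $Y=[\Phi(Y)]$ *for each small peak $Y$ on three letters.*

*Proof.* All the relations hold in $\mathcal V_q$, and $\Phi$ is full by Lemma 5. Conditions (A1)–(A3) pass from $\mathcal F'$ to its quotient.

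A small peak on two letters reduces to lower height by (Q1) and (Q2). A small peak on three letters does so by (Q5) and Lemma 5, since its source and target are lower than the peak. So (A4) holds, and $\Phi$ is faithful by Theorem 3. ∎

## 6. Size and sharpness

Let $c_r=\sum_w|H(w)|$, summed over the words of length $r$. The presentation in Theorem A has at most $2c_2$ generators, at most $2c_2^2$ two-strand relations, and exactly $c_3$ three-strand relations.

**Proposition 6.**

1. *For $\mathfrak{sl}_n$, we have $c_2\le(n+1)^3$ and $c_3\le(n+1)^6$. Every word occurring in the presentation of Theorem A has at most three letters.*
2. *In types $B_n$, $C_n$ and $D_n$, the numbers $c_2$ and $c_3$ are bounded by a polynomial in $n$.*
3. *Let $\Bbbk=\mathbb C$. For no $\mathfrak g$ does $\mathcal C$ have a presentation on the objects $i\in I$ whose generators and relations involve only words with at most two letters.*

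*Proof.* (1) By the Pieri rule, a word of length $r$ together with one of its components is determined by a chain of Young diagrams with at most $1,2,\dots,r$ columns. Each column has length at most $n$. This chain is specified by $\binom{r+1}2$ integers in $[0,n]$. Moreover, each $\underline a$ has at most two letters, so merges never increase length.

(2) Let $V$ be the vector representation. Each fundamental module $V_i$ is a summand of $\Lambda V$, except for the spin modules, for which $V_i\otimes V_i$ is. Tensoring with a nonzero module cannot decrease the number of simple summands. So for $w$ of length at most three, $|H(w)|$ is at most the number of simple summands of $\Lambda(V\otimes\mathbb C^3)$.

By skew Howe duality [Ho], the multiplicity spaces for $O(V)$, respectively $Sp(V)$, in this module are pairwise distinct simple modules over $\mathfrak{so}_6$, respectively $\mathfrak{sp}_6$. Their highest weights have coordinates of absolute value at most $\frac12\dim V$. By Weyl's formula, their total dimension is polynomially bounded in $n$. Restriction from $O(V)$ to $SO(V)$ at most doubles the number of summands, and there are at most $n^3$ words of each length $r\le 3$.

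(3) The full subcategories of $\mathcal C$ and $\mathcal V_1$ on words of length at most two are isomorphic as linear categories, because the multiplicities agree. Within these subcategories, the only morphisms that admit a nontrivial padding are zero maps and multiples of identities. So a presentation of the stated kind would extend this isomorphism to a monoidal functor $\mathcal C\to\mathcal V_1$.

Let $V_{i^*}$ be dual to $V_i$. Take nonzero morphisms $\eta:\emptyset\to ii^*$ and $\theta:i^*i\to\emptyset$; both are unique up to scalars. The zigzag $(1\otimes\theta)(\eta\otimes1)$ is nonzero in $\mathcal V_1$. In $\mathcal C$ it is zero, because $\eta$ places the lowest element of $B_{i^*}$ in the middle position, whereas $\theta$ requires the highest. This is a contradiction. ∎
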